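# Sharp stability of plactic centralizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagan and Wilson conjectured that, for every word $u$, the centralizers $C(u^k)$ in the plactic monoid are eventually constant. We prove that they are constant for $k\ge\max(1,d-1)$, where $d$ is the number of distinct letters of $u$. This bound is attained for every content. It also proves and strengthens the conjecture of Sagan and Zhao on packed words. More generally, we prove stability in the plactic monoid of every complex simple Lie algebra and determine the optimal bound in each type.

## 1. Introduction

For a word $u$ over the positive integers, let $P(u)$ be its RSK insertion tableau. Write $u\equiv v$ for Knuth equivalence, that is, $P(u)=P(v)$, and put
$$C(u)=\{w: uw\equiv wu\}.$$
For $K\ge1$, call $u$ *$K$-stable* if $C(u^k)=C(u^K)$ for all $k\ge K$. Let $[m]=\{1,\dots,m\}$.

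### Previous results

Sagan and Wilson [SW] conjectured that every word is $K$-stable for some $K$. They proved that single letters are $1$-stable. To our knowledge, the strongest results on this conjecture are those of Sagan and Zhao [SZ]:

- every word over $\{1,2\}$ is $1$-stable;
- every permutation of $[m]$ is $m$-stable;
- the decreasing permutation is $1$-stable.

Sagan and Zhao also conjectured that every *$m$-packed* word, meaning a word whose set of letters is $[m]$, is $m$-stable. Defant [D] has since settled two other conjectures of [SW], on the entries of $P(w)$ for $w\in C(u)$ and on evacuation.

### New results

**Theorem A.** *Let $u$ be a word with exactly $d\ge1$ distinct letters.*

1. *We have $C(u^l)\subseteq C(u^k)$ for all $l\ge1$ and $k\ge\max(1,d-1)$. In particular, $u$ is $\max(1,d-1)$-stable.*
2. *If $u$ is weakly increasing and $1\le k\le d-2$, then $C(u^k)\ne C(u^{d-1})$.*

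Part 1 proves both stability conjectures. It also lowers the bound for permutations of $[m]$, $m\geq2$, from $m$ to $m-1$. Part 2 shows that the bound cannot be improved even if the multiplicities of all letters are prescribed.

Every complex simple Lie algebra $\mathfrak g$ has a plactic monoid $\mathrm{Pl}(\mathfrak g)$, introduced by Littelmann [L2] and recalled in Section 2. Let $h$ be the Coxeter number and $w_0$ the longest element of the Weyl group. Define an involution of the Dynkin diagram by $\alpha_{i^*}=-w_0\alpha_i$, and put
$$\Delta=\max_i\operatorname{dist}(i,i^*),\qquad K(\mathfrak g)=\frac{h+\Delta}{2}.$$

| Type | $A_r,B_r,C_r$ | $D_r$, $r$ even | $D_r$, $r$ odd | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|
| $K(\mathfrak g)$ | $r$ | $r-1$ | $r$ | $8$ | $9$ | $15$ | $6$ | $3$ |

**Theorem B.** *Let $\mathfrak g$ be simple, let $K=K(\mathfrak g)$, and take centralizers in $\mathrm{Pl}(\mathfrak g)$.*

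1. *For every $u$, we have $C(u^l)\subseteq C(u^k)$ for all $l\ge1$ and $k\ge K$.*
2. *If $\mathfrak g$ has rank at least $2$, there is a $u$ with $C(u^{K-1})\ne C(u^K)$.*

We also determine when two permutations have the same limiting centralizer.

**Corollary C.** *Let $u,v$ be permutations of $[m]$, where $m\ge2$. Then $C(u^{m-1})=C(v^{m-1})$ if and only if $P(u)$ and $P(v)$ have the same descent set. Thus the permutations of $[m]$ have exactly $2^{m-1}$ limiting centralizers.*

### Method and credit

Sagan and Zhao treat permutations through the identity $u^{k+1}\equiv(m\cdots21)u^k$ for $k\ge m$. We also use an identity of this kind, with a highest weight element as the first factor. Section 3 shows that crystal reflections transport centralizers, so we may assume that $u$ has dominant weight. Section 4 shows that the identity then implies stability with no loss in the exponent. Section 5 proves the identity in all types. Sections 6 and 7 prove sharpness and Corollary C.

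In type $A$, the identity (Proposition 5.2) is a reformulation of *tableau stabilization*, obtained by encoding a standard skew tableau by the rows of its entries. Ahlbach [A] introduced this phenomenon, and the optimal bound for it is due to Ahlbach, David, Oh and Wu [ADOW]. We claim no novelty for that case of the identity, although our proof does not use their results.

## 2. Crystals and strings

In Sections 2–4, $\mathfrak g$ is a simple Lie algebra or $\mathfrak{gl}_n$. Let $I$ be the set of Dynkin nodes and $W$ the Weyl group. We use the usual notation $\alpha_i,\alpha_i^\vee,\omega_i,s_i$. A *crystal* is a finite disjoint union of highest weight crystals $B(\lambda)$, with operators $e_i,f_i$ and string lengths $\varepsilon_i,\varphi_i$. See [BS] for background.

We write $xy$ for $x\otimes y$ and use the following bracketing rule. Replace each factor by $\varphi_i$ right brackets followed by $\varepsilon_i$ left brackets, and match brackets as usual. Then $\varphi_i$ and $\varepsilon_i$ of the product count the unmatched right and left brackets. The operator $e_i$ acts on the factor containing the leftmost unmatched left bracket. The operator $f_i$ acts on the factor containing the rightmost unmatched right bracket.

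Put $E_ix=e_i^{\varepsilon_i(x)}x$. The rule gives
$$\varepsilon_i(xy)=\varepsilon_i(y)+a,\qquad E_i(xy)=(e_i^ax)(E_iy),\qquad a=\max\bigl(0,\varepsilon_i(x)-\varphi_i(y)\bigr).\tag{1}$$

Write $x\equiv y$ if an isomorphism of connected components sends $x$ to $y$. The equivalence classes form the monoid $\mathrm{Pl}(\mathfrak g)$ under tensor product.

Words over $[n]$ are the elements of tensor powers of the standard $\mathfrak{gl}_n$-crystal, and on them $\equiv$ is Knuth equivalence. Two words of the same content are Knuth equivalent if and only if they are equivalent for $\mathfrak{sl}_n$. Every element of $\mathrm{Pl}(\mathfrak{sl}_n)$ is represented by a word.

For dominant $\lambda$, let $H_\lambda$ be a highest weight element of weight $\lambda$, and let $L_\lambda$ be a lowest weight element of weight $-\lambda$. Each is unique up to $\equiv$.

For a sequence $\mathbf i=(i_1,\dots,i_N)$ in $I$, define the *string*
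$$\operatorname{str}_{\mathbf i}(x)=(a_1,\dots,a_N),\qquad a_t=\varepsilon_{i_t}(E_{i_{t-1}}\cdots E_{i_1}x).$$
It depends only on the class of $x$. If $\mathbf i$ is a reduced word for $w_0$, then $E_{i_N}\cdots E_{i_1}x$ is the highest weight element of the component of $x$; see [K1] and [L3, §1]. For such $\mathbf i$ it follows that
$$x\equiv y\iff \operatorname{wt}x=\operatorname{wt}y\ \text{ and }\ \operatorname{str}_{\mathbf i}(x)=\operatorname{str}_{\mathbf i}(y).\tag{2}$$

**Lemma 2.1.** *Fix any sequence $\mathbf i$, and write $\operatorname{str}=\operatorname{str}_{\mathbf i}$. Let $H$ be a highest weight element and let $x,y$ be arbitrary.*

(a) *$\operatorname{str}(Hy)=\operatorname{str}(y)$.*

(b) *$\operatorname{str}(y)\le\operatorname{str}(xy)$ coordinatewise. Equality holds if and only if the factor $x$ never changes when $E_{i_1},\dots,E_{i_N}$ are applied successively to $xy$.*

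(c) *$\operatorname{str}(xHy)\le\operatorname{str}(xy)$ lexicographically.*

*Proof.* By (1), the right factor of $xy$ evolves exactly as $y$ does on its own. Each coordinate of $\operatorname{str}(xy)-\operatorname{str}(y)$ counts the raising operators applied to the left factor at that step. This proves (b). It also proves (a), since no raising operator can act on $H$.

For (c), suppose that the two computations have reached $x'Hy'$ and $x'y'$, with the same $x'$ and $y'$. This holds at the start. Let $i$ be the next index. We have
$$\varepsilon_i(Hy')=\varepsilon_i(y'),\qquad \varphi_i(Hy')=\varphi_i(H)+\varphi_i(y'),\qquad E_i(Hy')=H\,E_iy'.$$
By (1), the next coordinates are $\varepsilon_i(y')+a$ and $\varepsilon_i(y')+b$, where
$$a=\max\bigl(0,\varepsilon_i(x')-\varphi_i(H)-\varphi_i(y')\bigr)\le b=\max\bigl(0,\varepsilon_i(x')-\varphi_i(y')\bigr).$$
If $a<b$, we are done. If $a=b$, the coordinates agree and the new elements are $(e_i^ax')H(E_iy')$ and $(e_i^ax')(E_iy')$, so the argument continues. ∎

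## 3. Reduction to dominant weight

We use the crystal reflections $S_i$, which for words are due to Lascoux and Schützenberger [LS]. With $a=\varphi_i(x)-\varepsilon_i(x)$, put $S_ix=f_i^ax$ if $a\ge0$, and $S_ix=e_i^{-a}x$ if $a\le0$. The map $S_i$ is an involution. It preserves components, respects $\equiv$, and acts on weights by $s_i$.

In general $S_i$ is not multiplicative, but it is multiplicative on commuting pairs.

**Lemma 3.1.** *If $xy\equiv yx$, then $S_i(xy)=(S_ix)(S_iy)$.*

*Proof.* Put
$$p=\varphi_i(x),\quad q=\varepsilon_i(x),\quad p'=\varphi_i(y),\quad q'=\varepsilon_i(y),$$
and let $a=p-q$ and $a'=p'-q'$. The equality $\varepsilon_i(xy)=\varepsilon_i(yx)$ says that
$$t:=\min(q,p')=\min(q',p).$$
(For binary words this relation appears in [SZ, §2].) If $a>0>a'$, the second minimum is strictly larger than the first. If $a<0<a'$, it is strictly smaller. Only two cases remain.

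Suppose $a,a'\ge0$. On $xy$, the operator $S_i=f_i^{a+a'}$ acts $\min(a+a',p'-t)$ times on $y$ and the remaining times on $x$. We show that this minimum is $a'$. If $a=0$, this follows from $t\le q'$. If $a>0$, then $t\le q<p$, which forces $t=q'$ and hence $p'-t=a'$.

Suppose $a,a'\le0$. Then $e_i^{-a-a'}$ acts $\min(-a-a',q-t)$ times on $x$ and the remaining times on $y$. We show that this minimum is $-a$. If $a'=0$, this follows from $t\le p$. If $a'<0$, then $t\le p'<q'$, which forces $t=p$ and hence $q-t=-a$. ∎

**Corollary 3.2.** *For every $k\ge1$, we have $w\in C(u^k)$ if and only if $S_iw\in C((S_iu)^k)$.*

*Proof.* Powers of $u$ commute, so Lemma 3.1 gives $S_i(u^k)=(S_iu)^k$ by induction. If $u^kw\equiv wu^k$, the lemma then gives
$$(S_iu)^k(S_iw)=S_i(u^kw)\equiv S_i(wu^k)=(S_iw)(S_iu)^k.$$
The converse holds because $S_i$ is an involution. ∎

Some sequence of reflections makes $\operatorname{wt}u$ dominant. So, when comparing the sets $C(u^k)$, we may assume that $u$ has dominant weight.

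## 4. From powers to centralizers

**Proposition 4.1.** *Suppose that $u^{K+1}\equiv Hu^K$, where $K\ge1$ and $H$ is a highest weight element. Then $C(u^l)\subseteq C(u^k)$ for all $l\ge1$ and $k\ge K$.*

*Proof.* Multiplying on the right by powers of $u$ gives $u^{k+1}\equiv Hu^k$ for all $k\ge K$. Let $w\in C(u^l)$. Fix a reduced word for $w_0$, and for $k\ge K$ put
$$A_k=\operatorname{str}(u^kw),\qquad B_k=\operatorname{str}(wu^k).$$
We compare strings lexicographically.

By Lemma 2.1(a), $A_{k+1}=A_k$. By Lemma 2.1(c),
$$B_{k+1}=\operatorname{str}(wHu^k)\le B_k.$$
By Lemma 2.1(b) and the hypothesis on $w$,
$$B_k\le\operatorname{str}(u^lwu^k)=\operatorname{str}(wu^{k+l})=B_{k+l}.$$
Thus $B_k\le B_{k+l}\le B_{k+1}\le B_k$.

Both sequences are therefore constant for $k\ge K$. They agree at $k=lK$, because $w$ commutes with $u^{lK}$. Hence $A_k=B_k$ for every $k\ge K$. Since $u^kw$ and $wu^k$ have the same weight, (2) gives $u^kw\equiv wu^k$. ∎

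## 5. The upper bounds

Let $\mathfrak g$ be simple of rank $r$, and put $K=K(\mathfrak g)$.

### A family of reduced words

Let $\mathbf c$ be an ordering of $I$, viewed as a word. Since the Dynkin diagram is a tree, there is a function $\xi:I\to\mathbb Z$ such that $\xi_j=\xi_i+1$ whenever $i,j$ are adjacent and $i$ precedes $j$ in $\mathbf c$. Put
$$n_i=\frac{h+\xi_{i^*}-\xi_i}{2}.$$
The next lemma is known in other forms; see [Bé] and [YZ, Propositions 1.3, 1.6, 1.7]. We include the standard argument.

**Lemma 5.1.** *The $n_i$ are integers with $1\le n_i\le K$, and $\max_i n_i=K$ for a suitable $\mathbf c$. The first $n_i$ occurrences of each $i$ in the infinite word $\mathbf{ccc}\cdots$ together form a reduced word $\mathbf w(\mathbf c)$ for $w_0$.*

*Proof.* For $p\in\mathbb Z$, let $t_p$ be the product of the commuting reflections $s_i$ for which $\xi_i-p$ is even. We use the classical facts that $w_0$ has length $rh/2$ and that
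$$w_0=t_pt_{p+1}\cdots t_{p+h-1}\quad\text{for every }p;\tag{3}$$
see [Bo, Ch. V, §6, Exercise 2].

By (3), $w_0t_pw_0=t_{p+h}$. Since $w_0s_iw_0=s_{i^*}$, the integers $\xi_{i^*}$ and $\xi_i+h$ have the same parity, so $n_i\in\mathbb Z$. The inequalities $|\xi_{i^*}-\xi_i|\le\Delta<h$ give $1\le n_i\le K$. We have $n_i=K$ if $\operatorname{dist}(i,i^*)=\Delta$ and $\mathbf c$ lists the path from $i$ to $i^*$ in order.

Since $\sum_i n_i=rh/2$, it remains to show that the product of $\mathbf w(\mathbf c)$ is $w_0$. Define
$$X_\xi=\{(i,p):\ \xi_i\le p<\xi_{i^*}+h,\ \ p-\xi_i\text{ even}\}.$$
Let $g_\xi$ be the product of the $s_i$, for $(i,p)\in X_\xi$, in order of increasing $p$. Match the $k$th occurrence of $i$ in $\mathbf w(\mathbf c)$ with $(i,\xi_i+2k-2)$. This preserves the relative order of noncommuting letters, so the product of $\mathbf w(\mathbf c)$ is $g_\xi$.

Suppose that $\xi$ attains its minimum at $i$, and obtain $\xi'$ by increasing $\xi_i$ by $2$. Values at adjacent nodes still differ by $1$. The set $X_{\xi'}$ is obtained from $X_\xi$ by deleting $(i,\xi_i)$ and adding $(i^*,\xi_i+h)$. The deleted factor can be commuted to the front of $g_\xi$, and the added factor can be commuted to the end of $g_{\xi'}$. Hence $g_{\xi'}=s_ig_\xi s_{i^*}$, and so $g_{\xi'}=w_0$ if and only if $g_\xi=w_0$.

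Let $M$ be the maximum of the original $\xi$. Repeat this move while the minimum is less than $M$. We arrive at a function with values in $\{M,M+1\}$. Its product is $t_M\cdots t_{M+h-1}=w_0$. ∎

### Powers of an element

The idea of the next proof is to adapt the ordering $\mathbf c$ to $u$, so that each pass through $\mathbf c$ reaches at most one further copy of $u$.

We use Littelmann's path model [L1], which realizes the crystals $B(\mu)$ [K2] and their tensor products. An element $x\in B(\mu)$ is a piecewise linear path, parametrized by $[0,1]$, from $0$ to $\operatorname{wt}x$. With our tensor convention, $x_k\cdots x_1$ is the concatenated path on $[0,k]$ that traverses $x_m$ during $[m-1,m]$. We need one property, which is immediate from the definition of the root operators.

> **(P)** Suppose $e_i\eta\ne0$, and let $t_1$ be the first time at which $\langle\eta(t),\alpha_i^\vee\rangle$ attains its minimum. Then $(e_i\eta)(t)=\eta(t)+\alpha_i$ for all $t\ge t_1$.

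For a word one may use the path through the contents of its successive suffixes. Then (P) is just the bracketing rule.

**Proposition 5.2.** *If $u$ has dominant weight $\lambda$, then $u^{K+1}\equiv H_\lambda u^K$.*

*Proof.* Let $\pi$ be the path of $u^{K+1}$, so that $\pi(t+1)=\pi(t)+\lambda$ for $0\le t\le K$. For each $i$, choose $p_i\in[0,1]$ minimizing $\langle\pi(t),\alpha_i^\vee\rangle$ on $[0,1]$. Since $\lambda$ is dominant, every integer $m$ with $0\le m<K$ satisfies
$$\langle\pi(t),\alpha_i^\vee\rangle\ge\langle\pi(p_i+m),\alpha_i^\vee\rangle\qquad\text{for all }t\in[p_i+m,K+1].\tag{4}$$

Call a path $\eta$ on $[0,K+1]$ *settled at $\tau$* if $\eta-\pi$ is constant on $[\tau,K+1]$. Such a path is also settled at every later time.

Suppose that $\eta$ is settled at $p_i+m$. By (4), the function $\langle\eta(t),\alpha_i^\vee\rangle$ first attains its minimum no later than $p_i+m$. By (P), the path $e_i\eta$, if defined, is again settled at $p_i+m$. Hence so is $E_i\eta$.

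Let $\mathbf c$ list $I$ in order of weakly increasing $p_i$. Starting from $\pi$, apply the operators $E_i$ along $\mathbf w(\mathbf c)$. Assign the time $p_i+m-1$ to the $m$th occurrence of $i$. These times weakly increase along $\mathbf w(\mathbf c)$, and they are at most $K$ because $n_i\le K$. By induction, the path after each step is settled at the time assigned to that step. In particular, the final path $\eta$ is settled at $K$.

The leftmost tensor factor of $\eta$ therefore has weight $\eta(K+1)-\eta(K)=\lambda$. Raising operators strictly increase weight, so this factor has never changed. By Lemma 2.1(a,b),
$$\operatorname{str}_{\mathbf w(\mathbf c)}(u^{K+1})=\operatorname{str}_{\mathbf w(\mathbf c)}(u^K)=\operatorname{str}_{\mathbf w(\mathbf c)}(H_\lambda u^K).$$
The weights of $u^{K+1}$ and $H_\lambda u^K$ agree, so (2) completes the proof. ∎

**Proof of Theorem B(1).** Combine Corollary 3.2 with Propositions 5.2 and 4.1. ∎

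**Proof of Theorem A(1).** Let $w\in C(u^l)$, and choose $n\ge2$ such that $u$ and $w$ are words over $[n]$. By Corollary 3.2 for $\mathfrak{gl}_n$, we may assume that the content $\lambda$ of $u$ is a partition. The letters of $u$ are then exactly $1,\dots,d$.

Put $H=d^{\lambda_d}\cdots2^{\lambda_2}1^{\lambda_1}$. If $d=1$, then $u^2=Hu$. If $d\ge2$, Proposition 5.2 for $\mathfrak{sl}_d$ gives $u^d\equiv Hu^{d-1}$. The two sides have the same content, so this is a Knuth equivalence.

The word $H$ is also a highest weight element for $\mathfrak{gl}_n$. Proposition 4.1 for $\mathfrak{gl}_n$ now gives $w\in C(u^k)$ for every $k\ge\max(1,d-1)$. ∎

## 6. Sharpness for every content

The construction extends the example $4123\in C((1234)^3)\setminus C((1234)^2)$ from [SZ].

**Proof of Theorem A(2).** A word is weakly increasing exactly when its tableau has one row, and the $S_i$ preserve shape. By Corollary 3.2, we may therefore assume that
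$$u=1^{\lambda_1}\cdots d^{\lambda_d},\qquad \lambda_1\ge\dots\ge\lambda_d\ge1.$$
For $1\le a\le d$, define the words
$$u_a=a^{\lambda_a}\cdots d^{\lambda_d},\qquad v_a=a(a+1)\cdots d,\qquad w_a=d\,a(a+1)\cdots(d-1).$$
In particular, $v_d=w_d=d$. For $a<d$ and $m\ge0$, row insertion has the following effects.

1. Inserting $u_a$ into the row $a^mu_a$ leaves the row $a^{m+\lambda_a}u_a$ and bumps the word $u_{a+1}$. Indeed, since $\lambda$ is a partition, the $t$th letter of $u_a$ is smaller than the $t$th letter of $u_{a+1}$ whenever the latter exists, and bumps it.
2. Inserting $v_a$ or $w_a$ into the row $a^mu_a$ leaves $a^{m+1}u_a$ and bumps $v_{a+1}$. Each inserted $b<d$ bumps a $b+1$, and $d$ is appended.
3. Inserting $w_au_a$ into an empty row leaves $au_a$ and bumps $w_{a+1}$. The letter $a$ of $w_a$ bumps $d$, and then $u_a$ bumps $a+1,\dots,d-1$.

Let $w=w_1$ and $1\le k\le d-1$. By induction on $a$, the following holds for $2\le a\le k+1$. Row $a$ receives the word $u_a^{k-a+1}v_a$ during the insertion of $u^kw$, and it receives $w_au_a^{k-a+1}$ during the insertion of $wu^k$.

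Consequently, for $1\le a\le k$, row $a$ of both tableaux is $a^{(k-a)\lambda_a+1}u_a$. The remaining rows form $P(v_{k+1})$ and $P(w_{k+1})$, respectively. These tableaux are equal if $k=d-1$. If $k<d-1$, the first has one row and the second has two. Thus $w\in C(u^{d-1})\setminus C(u^k)$ for $1\le k\le d-2$. ∎

## 7. Weight zero, and sharpness in all types

Again let $\mathfrak g$ be simple and $K=K(\mathfrak g)$. If $x,y$ have weight zero, then $\varphi_i=\varepsilon_i$ on each of them, and (1) gives
$$\varepsilon_i(xy)=\max\bigl(\varepsilon_i(x),\varepsilon_i(y)\bigr).\tag{5}$$
For dominant $\nu$, put $Z_\nu=H_\nu L_\nu$. This element has weight zero, and $\varepsilon_i(Z_\nu)=\langle\nu,\alpha_i^\vee\rangle$. The bracketing rule gives $L_\nu H_\nu\equiv1$. If $x$ has weight zero and $\varepsilon_i(x)\le\langle\nu,\alpha_i^\vee\rangle$ for all $i$, then
$$L_\nu x\equiv L_\nu,\qquad xH_\nu\equiv H_\nu.\tag{6}$$
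Indeed, the first product has all $\varphi_i=0$ and the second has all $\varepsilon_i=0$.

In type $A$, the next lemma is closely related to the shape formula for stabilized tableaux in [A].

**Lemma 7.1.** *If $u$ has weight zero and $\nu=\sum_i\varepsilon_i(u)\omega_i$, then $u^K\equiv Z_\nu$.*

*Proof.* Fix a reduced word for $w_0$. By Proposition 5.2, $u\cdot u^K\equiv u^K$. By Lemma 2.1(b), the left factor never changes in the computation of $\operatorname{str}(u\cdot u^K)$.

By (1), this property depends on the left factor only through the numbers $\varepsilon_i(u)$. Since $\varepsilon_i(L_\nu)=\varepsilon_i(u)$, we obtain $\operatorname{str}(L_\nu u^K)=\operatorname{str}(u^K)$. But $L_\nu u^K\equiv L_\nu$ by (5) and (6). Therefore
$$\operatorname{str}(u^K)=\operatorname{str}(L_\nu)=\operatorname{str}(Z_\nu),$$
and (2) applies. ∎

**Proof of Corollary C.** For $\mathfrak{sl}_m$, a permutation $u$ has weight zero. We have $\varepsilon_i(u)=0$ if $i+1$ precedes $i$ in $u$, that is, if $i$ is a descent of $P(u)$. Otherwise $\varepsilon_i(u)=1$. If the descent sets of $P(u)$ and $P(v)$ agree, Lemma 7.1 shows that $u^{m-1}$ and $v^{m-1}$ are Knuth equivalent. They therefore have the same centralizer.

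If the descent sets differ, we may assume that $\varepsilon_j(u)=0$ and $\varepsilon_j(v)=1$ for some $j$. Write $u^{m-1}\equiv Z_\nu$ as in Lemma 7.1, and let $w$ be a word representing $H_\nu H_{\omega_j}L_\nu$. Since $L_\nu H_\nu\equiv1$, we have $Z_\nu w\equiv w\equiv wZ_\nu$. Hence $w\in C(u^{m-1})$.

On the other hand, $\varepsilon_j(w)=0$ and $\varphi_j(w)=1$. By (1) and (5),
$$\varepsilon_j(wv^{m-1})=1,\qquad\varepsilon_j(v^{m-1}w)=0.$$
So $w\notin C(v^{m-1})$. Finally, every subset of $[m-1]$ occurs as a descent set. ∎

### An invariant that detects noncommutation

Put $\rho=\sum_i\omega_i$ and $L=L_\rho$. Call $x$ *small* if it has weight zero and $\varepsilon_i(x)\le1$ for all $i$. By (5), products of small elements are small. Each $z_j:=Z_{\omega_j}$ is small.

Let $x$ be small. By (6), $Lx$ is the lowest weight element of a copy of $B(\rho)$. For $\sigma\in W$, write the unique element of weight $-\sigma\rho$ in this component as $b_\sigma x_\sigma$. Here $b_\sigma$ lies in the component of $L$, and $x_\sigma$ in that of $x$.

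If $s_i\tau>\tau$, then $-\tau\rho-\alpha_i$ is not a weight of $B(\rho)$, because $\tau^{-1}$ sends it below $-\rho$. Therefore
$$\varphi_i(b_\tau x_\tau)=0,\qquad b_{s_i\tau}x_{s_i\tau}=E_i(b_\tau x_\tau)\qquad\text{if }s_i\tau>\tau.\tag{7}$$

Define
$$D(x)=\{\sigma\in W:b_\sigma=L\}.$$
Let $\sigma=s_{i_k}\cdots s_{i_1}$ be reduced, and put $\mathbf i=(i_1,\dots,i_k)$. By (6), (7) and Lemma 2.1(b),
$$\sigma\in D(x)\iff\operatorname{str}_{\mathbf i}(x)=\operatorname{str}_{\mathbf i}(L).\tag{8}$$
In particular, $D(x)$ depends only on the class of $x$. Also $D(1)=\{1\}$.

**Lemma 7.2.** *If $x$ is small, then $D(z_jx)=D(x)\cup s_jD(x)$.*

*Proof.* Throughout, $b_\sigma$ refers to $x$. Realize $L$ as $L'L''$, where $L'=L_{\rho-\omega_j}$ and $L''=L_{\omega_j}$. With $\sigma$ and $\mathbf i$ as above,
$$\operatorname{str}_{\mathbf i}(z_jx)=\operatorname{str}_{\mathbf i}(L''x),\qquad \operatorname{str}_{\mathbf i}(L)=\operatorname{str}_{\mathbf i}(L'L''x).$$
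By (8) and Lemma 2.1(b), $\sigma\in D(z_jx)$ if and only if the factor $L'$ does not change in passing from $L'L''x$ to $b_\sigma x_\sigma$.

We have $e_jL=L'(e_jL'')$ and $e_j^2L=0$. For $i\ne j$,
$$\varepsilon_i(L')=1,\qquad\varphi_i(L'')=\varphi_i(e_jL'')=0.$$
The last equality holds because $-\omega_j+\alpha_j-\alpha_i$ does not lie above the lowest weight $-\omega_j$. So, for $i\ne j$, the operator $e_i$ changes the factor $L'$ of both $L$ and $e_jL$. Since $b_\sigma$ is obtained from $L$ by raising operators, we conclude that
$$\sigma\in D(z_jx)\iff b_\sigma\in\{L,e_jL\}.\tag{9}$$

Now consider a pair $\{\tau,s_j\tau\}$ with $\tau<s_j\tau$. By (7), $\varphi_j(b_\tau)=0$, and $b_{s_j\tau}=e_j^ab_\tau$ for some $a\ge0$. Thus both elements lie in the $j$-string whose bottom is $b_\tau$. The set $\{L,e_jL\}$ is the $j$-string whose bottom is $L$.

If $b_\tau=L$, then $\tau\in D(x)$, and by (9) both $\tau$ and $s_j\tau$ lie in $D(z_jx)$. If $b_\tau\ne L$, the two $j$-strings are disjoint, so neither $\tau$ nor $s_j\tau$ lies in $D(x)$ or in $D(z_jx)$. This proves the lemma. ∎

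For a word $\mathbf j=(j_1,\dots,j_p)$ in $I$, put $z_{\mathbf j}=z_{j_1}\cdots z_{j_p}$. By Lemma 7.2, $D(z_{\mathbf j})$ is the set of products of subwords of $s_{j_1}\cdots s_{j_p}$.

This set has a unique maximum in Bruhat order, the *Demazure product* $\delta(\mathbf j)$; see [KM, §3]. It is computed by multiplying the letters successively, starting from either end, and skipping each letter that would decrease the length. We have shown that
$$z_{\mathbf j}\equiv z_{\mathbf j'}\ \Longrightarrow\ \delta(\mathbf j)=\delta(\mathbf j').\tag{10}$$

**Proof of Theorem B(2).** Choose $\mathbf c$ as in Lemma 5.1 with $\max_i n_i=K$, and put $u=z_{\mathbf c}$. By (5) and Lemma 7.1, $u^K\equiv Z_\rho$. By (6),
$$z_jZ_\rho\equiv Z_\rho\equiv Z_\rho z_j,$$
so every $z_j$ lies in $C(u^K)$. We find one that does not lie in $C(u^{K-1})$.

Let $J=\{i:n_i=K\}$. Let $c_J$ be the product of the $s_i$, for $i\in J$, in the order given by $\mathbf c$. We claim that
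$$\sigma:=\delta(\mathbf c^{K-1})=w_0c_J^{-1}.$$
Read $\mathbf c^{K-1}$ from the left. We show inductively that exactly the letters retained in $\mathbf w(\mathbf c)$ are used. A retained letter increases the length, because $\mathbf w(\mathbf c)$ is reduced. At an occurrence of $i$ that is not retained, the current product is $w_0\gamma^{-1}$, where $\gamma$ is the product of the remaining letters of $\mathbf w(\mathbf c)$. None of these letters is $i$. Hence $\gamma^{-1}s_i>\gamma^{-1}$, and the occurrence is skipped. After $K-1$ copies of $\mathbf c$, the remaining product is $c_J$. This proves the claim.

Let $s_j$ be the first factor of $c_J$. Then $\sigma s_j>\sigma$. We also have $c_Js_{j^*}>c_J$, for one of two reasons.

- If $\Delta>0$, then $n_{j^*}=h-K<K$, so $j^*\notin J$.
- If $\Delta=0$, then $J=I$ and $j^*=j$. The rank is at least $2$, so $j$ has a neighbour. That neighbour follows $j$ in every reduced word for the Coxeter element $c_J$, so no such word ends in $j$.

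It follows that $s_j\sigma=w_0(c_Js_{j^*})^{-1}<\sigma$. Therefore
$$\delta(j\,\mathbf c^{K-1})=\sigma\ne\sigma s_j=\delta(\mathbf c^{K-1}j).$$
By (10), $z_j\notin C(u^{K-1})$. ∎
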